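# Lagrangian lifts of tropical hypersurfaces by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matessi proved that the piecewise linear Lagrangian lift of a smooth tropical hypersurface in $\mathbb R^2$ or $\mathbb R^3$ is a Hausdorff limit of smooth Lagrangians homeomorphic to it. We give a short proof that works in every dimension and uses only calculus and elementary convexity. The Lagrangians are given by one formula. The homeomorphisms are uniformly close to the inclusion.

## 1. Statement and background

Identify $(\mathbb C^*)^n$ with $X=\mathbb R^n\times(\mathbb R^n/\mathbb Z^n)$ by $z_j=e^{x_j+2\pi i y_j}$. Give $X$ the symplectic form $\omega=\sum dx_j\wedge dy_j$ and the flat metric $d$.

Let $P\subset\mathbb R^n$ be a lattice polytope of positive dimension, and put $A=P\cap\mathbb Z^n$ and $N=|A|\ge2$. Let $\nu:P\to\mathbb R$ be a convex piecewise affine function whose domains of linearity subdivide $P$ into lattice polytopes. Put
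$$\ell_v(x)=\langle v,x\rangle-\nu(v)\quad(v\in A),\qquad f=\max_{v\in A}\ell_v .$$
The *tropical hypersurface* $\Xi$ is the set where the maximum is attained at least twice. The cells of the subdivision are the polytopes
$$\sigma(x)=\operatorname{conv}\{v\in A:\ell_v(x)=f(x)\},\qquad x\in\mathbb R^n.$$
The dual of a cell $\sigma$ is $\check\sigma=\{x:\sigma\subset\sigma(x)\}$.

The hypersurface is *smooth* if every cell is a unimodular simplex, that is, the image of a face of the standard simplex under $GL_n(\mathbb Z)\ltimes\mathbb Z^n$. Its *PL lift* is
$$\hat\Xi=\bigcup_{\dim\sigma\ge1}\check\sigma\times\{[\pm p/2]:p\in\sigma\}\subset X .$$

This is the definition of [M2, §2], with two harmless changes. Matessi uses $\min$ in place of $\max$, which amounts to the symplectic isometry $(x,y)\mapsto(-x,-y)$. He also keeps only the vertices and the relative interior of each $\sigma$. This gives the same union, since $\check\sigma\subset\check\sigma'$ whenever $\sigma'$ is a face of $\sigma$.

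**Theorem.** *Let $\Xi\subset\mathbb R^n$ be a smooth tropical hypersurface, $n\ge1$. There are constants $t_0,\kappa>0$, a smooth family $(L_t)_{0<t<t_0}$ of properly embedded smooth Lagrangian submanifolds of $(\mathbb C^*)^n$, and homeomorphisms $h_t:\hat\Xi\to L_t$ such that*
$$d(h_t(\zeta),\zeta)\le\kappa\sqrt t\qquad\text{for all }\zeta\in\hat\Xi .$$
*In particular, the Hausdorff distance between $L_t$ and $\hat\Xi$ is at most $\kappa\sqrt t$.*

### Earlier results

Matessi constructed smooth Lagrangians homeomorphic to $\hat\Xi$ and converging to it for $n=2$ [M1] and $n=3$ [M2, Theorem 1.1]. He builds a Lagrangian pair of pants, analyses its Hessian and its ends, and glues trimmed copies along edges and faces by partial Legendre transforms. He expected the result in all dimensions. Li records this as a conjecture in [L, §1.1], a paper that constructs special Lagrangian pairs of pants in all dimensions. Mikhalkin [Mik] lifts tropical curves, using hyperkähler rotation in dimension two.

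The simplest earlier construction for general $n$ that I know is due to Hicks [H, Theorem A and §3]. He smooths $f$ and joins the resulting Lagrangian section to the zero section by a surgery along each chamber. His theorem says that the *projection* of this Lagrangian to $\mathbb R^n$ is close to $\Xi$. It does not assert a homeomorphism with $\hat\Xi$ or convergence to $\hat\Xi$.

### What is new

The theorem contains Matessi's. To my knowledge, the comparison with $\hat\Xi$ for $n\ge4$ and the uniform bound on $h_t$ are new. The main contribution is the proof, which has three steps.

1. The PL lift consists of the graphs of $\pm\frac12\partial f$ over $\Xi$, where $\partial f$ is the subdifferential (§2).
2. Replacing $f$ by an explicit convex function $\varphi$ gives a smooth Lagrangian (§3).
3. The map $(x,p)\mapsto x+p$ identifies the graphs of both $\partial f$ and $\nabla\varphi$ with $\mathbb R^n$. Each lift becomes the double of $\mathbb R^n$ with finitely many convex holes, and the holes can be matched one at a time (§§4–5).

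There are no pairs of pants, Legendre transforms or inductions over faces. The homeomorphism and the convergence come from the same map.

Step 2 is a symmetric, closed-form version of Hicks's surgery, and the idea of composing a convex function with a profile is taken from him. The log-sum-exp function used there is the standard smoothing of a maximum. The map in step 3 is Minty's parametrization [Min]. No result of the papers above is used. We assume only textbook facts about convex sets and functions [R].

## 2. The PL lift is a doubled subdifferential

For a convex function $u:\mathbb R^n\to\mathbb R$, write $p\in\partial u(x)$ if $x$ minimises $u-\langle p,\cdot\rangle$. The graph
$$\Gamma_u=\{(x,p):p\in\partial u(x)\}$$
is closed in $\mathbb R^{2n}$. If $u$ is differentiable at $x$, then $\partial u(x)=\{\nabla u(x)\}$. For a maximum of finitely many affine functions, the subdifferential is the convex hull of the active slopes. So $\partial f(x)=\sigma(x)$, and the definition of the PL lift reads
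$$\hat\Xi=\{(x,[\pm p/2]):x\in\Xi,\ p\in\partial f(x)\}.\tag{1}$$

We use smoothness only through two properties, both clear for the standard simplex.

* **(S1)** The only lattice points of a cell are its vertices.
* **(S2)** Distinct points of a cell are not congruent modulo $2\mathbb Z^n$.

For $v\in A$ put
$$m_v=\max_{w\ne v}(\ell_w-\ell_v),\qquad C_v=\{m_v\le0\}=\{f=\ell_v\}.$$
Then $\operatorname{int}C_v=\{m_v<0\}$ and $\Xi=\mathbb R^n\setminus\bigcup_v\operatorname{int}C_v$.

Each $\operatorname{int}C_v$ is nonempty. Indeed, $v$ lies in some cell $\sigma(x)$ and is a vertex of it by (S1). Choose $\xi$ so that $\langle\cdot,\xi\rangle$ attains its maximum on $\sigma(x)$ only at $v$. Then $m_v(x+\varepsilon\xi)<0$ for small $\varepsilon>0$.

For $t>0$ put $\tau=t\log(4N)$, and define a slightly smaller and a slightly larger polyhedron:
$$D_v=\{m_v\le-\tau\},\qquad U_v=\{m_v\le\tau\}.$$
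Choose $t_0>0$ so that, for $0<t<t_0$, we have $\tau<\frac12$ and every $D_v$ is nonempty. From now on $0<t<t_0$. We write $\operatorname{bd}$ for the boundary of a set.

## 3. The smooth Lagrangian

Consider the smooth convex functions
$$F=t\log\sum_{w\in A}e^{\ell_w/t},\qquad \rho_v=\frac{F-\ell_v}{t}=\log\Big(1+\sum_{w\ne v}e^{(\ell_w-\ell_v)/t}\Big).$$
The gradient $\nabla F=\sum_w e^{-\rho_w}w$ is a convex combination of points of $A$, so it lies in $P$. Directly from the formula for $\rho_v$,
$$\rho_v\le\log\tfrac54\ \text{ on }D_v,\qquad 0<\rho_v\le\log N\ \text{ on }C_v,\qquad \rho_v\ge\log2\ \text{ off }\operatorname{int}C_v.\tag{2}$$
Note that $\log\frac54<\frac14$ and $\frac12<\log2$. A critical point of a convex function is a minimum, and $D_v\neq\emptyset$. Hence
$$t\nabla\rho_v=\nabla F-v\ne0\qquad\text{wherever }\rho_v>\log\tfrac54.\tag{3}$$

Define the closed convex sets $K_v=\{\rho_v\le\frac14\}$. By (3), $\operatorname{bd}K_v=\{\rho_v=\frac14\}$. By (2) and the definition of $U_v$,
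$$D_v\subset\operatorname{int}K_v,\qquad K_v\subset\operatorname{int}C_v,\qquad C_v\subset\operatorname{int}U_v.\tag{4}$$

Fix a convex $C^1$ function $g:\mathbb R\to\mathbb R$, smooth on $(\frac14,\infty)$, with
$$g'(s)=0\ \text{ for }s\le\tfrac14,\qquad g'(s)=\sqrt{s-\tfrac14}\ \text{ for }\tfrac14\le s\le\tfrac13,\qquad g(s)=s\ \text{ for }s\ge\tfrac12 .$$
To obtain one, interpolate $g'$ monotonically and integrate. Since $0\le g'\le1$, the function $g$ is nondecreasing, and $g(s)-s$ is nonincreasing and nonnegative.

The whole construction is
$$\boxed{\ \varphi=\max_{v\in A}\big(\ell_v+t\,g(\rho_v)\big),\qquad L_t=\Big\{\big(x,[\pm\tfrac12\nabla\varphi(x)]\big):x\notin\bigcup_v\operatorname{int}K_v\Big\}.\ }\tag{5}$$

**Lemma 1.** *The function $\varphi$ is convex and $C^1$, and it is smooth outside $\bigcup_vK_v$. Moreover:*

* (a) $0\le\varphi-f\le t\log N$.
* (b) *On $C_v$ we have $\nabla\varphi=v+g'(\rho_v)(\nabla F-v)$. In particular, $\nabla\varphi$ takes values in $P$ and equals $v$ on $K_v$.*
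* (c) *$\nabla\varphi(x)\in\mathbb Z^n$ if and only if $x\in\bigcup_vK_v$.*

*Proof.* Each $\varphi_v=\ell_v+t\,g(\rho_v)$ is convex, since $g$ is convex and nondecreasing. So $\varphi$ is convex. We can also write
$$\varphi_v=F+t\big(g(\rho_v)-\rho_v\big).$$
The maximum over $v$ is therefore attained when $\rho_v$ is smallest, that is, when $\ell_v$ is largest. Thus $\varphi=\varphi_v$ on $C_v$. This gives (a), because $0<\rho_v\le g(\rho_v)\le g(\log N)=\log N$ on $C_v$.

By (2), all the $\rho_v$ exceed $\frac12$ on a neighbourhood of $\Xi$, and there $\varphi=F$. This neighbourhood and the sets $\operatorname{int}C_v$ form an open cover of $\mathbb R^n$. The regularity statements and (b) follow by the chain rule.

For (c), suppose $\nabla\varphi(x)=v\in\mathbb Z^n$. Then $v\in A$ by (b), and $x$ minimises the convex function $\varphi-\ell_v$. This function equals $t\,g(\frac14)$ on the nonempty set $K_v$. Outside $K_v$ it is at least $t\,g(\rho_v)>t\,g(\frac14)$. So $x\in K_v$. The converse is part of (b). ∎

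**Proposition 2.** *$L_t$ is a properly embedded smooth Lagrangian submanifold of $X$, and it depends smoothly on $t$.*

*Proof.* The set $L_t$ is closed, being the union of two continuous graphs over a closed set. Over the open set $\mathbb R^n\setminus\bigcup_vK_v$, these are the graphs of the smooth closed forms $\pm\frac12d\varphi$. They are Lagrangian, and they are disjoint by Lemma 1(c).

It remains to look over the neighbourhood $V=\{\log\frac54<\rho_v<\frac13\}$ of $\operatorname{bd}K_v$. By (2), $V\subset\operatorname{int}C_v$. Put
$$S=\{(x,s)\in V\times\mathbb R:\rho_v(x)=\tfrac14+s^2\},\qquad j(x,s)=\Big(x,\big[\tfrac v2+\tfrac s2(\nabla F(x)-v)\big]\Big).$$
By (3), $S$ is a smooth hypersurface in which $\{s\ne0\}$ is dense, and $j$ is an immersion of $V\times\mathbb R$.

On $S$ we have $g'(\rho_v)=|s|$. Since $[v/2]=[-v/2]$, Lemma 1(b) gives
$$j(x,s)=\big(x,[\pm\tfrac12\nabla\varphi(x)]\big)\qquad\text{for }(x,s)\in S\text{ with }\pm s\ge0 .$$
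So $j(S)$ is exactly the part of $L_t$ over $V$, and $j|_S$ is injective by Lemma 1(c). It is proper as a map to $V\times\mathbb R^n/\mathbb Z^n$, because it preserves $x$ and $S$ is closed in $V\times[-1,1]$. Hence $j|_S$ is an embedding. The form $j^*\omega$ vanishes on $S\cap\{s\ne0\}$, and so on all of $S$.

These charts are smooth jointly in $t$, and the equation of $S$ is regular for each fixed $t$. So $\{(t,\zeta):\zeta\in L_t\}$ is a smooth submanifold of $(0,t_0)\times X$ on which $t$ is a submersion. ∎

## 4. Two lemmas on convexity

The first lemma is Minty's parametrization, together with the usual monotonicity estimate. Put $\mu(x,p)=x+p$.

**Lemma 3.** *For every convex $u:\mathbb R^n\to\mathbb R$, the map $\mu:\Gamma_u\to\mathbb R^n$ is a homeomorphism. If $\tilde u$ is also convex and $0\le\tilde u-u\le\varepsilon$, then*
$$|z-\tilde z|^2\le|\mu(z)-\mu(\tilde z)|^2+2\varepsilon\qquad\text{for all }z\in\Gamma_u,\ \tilde z\in\Gamma_{\tilde u}.\tag{6}$$

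*Proof.* Write $z=(x,p)$ and $\tilde z=(\tilde x,\tilde p)$. Adding the inequalities
$$u(\tilde x)\ge u(x)+\langle p,\tilde x-x\rangle,\qquad \tilde u(x)\ge\tilde u(\tilde x)+\langle\tilde p,x-\tilde x\rangle$$
gives $\langle x-\tilde x,p-\tilde p\rangle\ge-\varepsilon$. This is (6).

Taking $\tilde u=u$ and $\varepsilon=0$ shows that $\mu|_{\Gamma_u}$ is injective with a Lipschitz inverse. For surjectivity, let $a\in\mathbb R^n$. The function $u+\frac12|\cdot-a|^2$ tends to $+\infty$ at infinity, so it has a minimum point $x$. There $a-x\in\partial u(x)$, and $\mu(x,a-x)=a$. ∎

The second lemma shrinks a convex hole.

**Lemma 4.** *Let $D,K,C,U\subset\mathbb R^n$ be nonempty closed convex sets, possibly unbounded, each contained in the interior of the next. Suppose every point of $U$ is within distance $r$ of $D$. Then there is a homeomorphism*
$$U\setminus\operatorname{int}C\longrightarrow U\setminus\operatorname{int}K$$
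*that fixes $\operatorname{bd}U$ pointwise, maps $\operatorname{bd}C$ onto $\operatorname{bd}K$, and moves each point by at most $r$.*

*Proof.* Let $\Sigma$ be the space of pairs $(a,\xi)$, where $a\in\operatorname{bd}D$ and $\xi$ is the outward unit normal of a supporting hyperplane at $a$. The point of $D$ nearest to $a+s\xi$, for $s>0$, is $a$. The nearest-point projection to $D$ is continuous, so
$$\Sigma\times(0,\infty)\to\mathbb R^n\setminus D,\qquad(a,\xi,s)\mapsto a+s\xi,$$
is a homeomorphism.

Let $E$ be one of $K,C,U$. Each ray $a+s\xi$ starts in $\operatorname{int}E$ and is outside $E$ for $s>r$. By convexity there is a number $s_E(a,\xi)\in(0,r]$ such that the ray is in $\operatorname{int}E$ for $s<s_E$, on $\operatorname{bd}E$ for $s=s_E$, and outside $E$ for $s>s_E$. The conditions $s<s_E$ and $s>s_E$ are therefore open, so $s_E$ is continuous on $\Sigma$.

We have $s_K<s_C<s_U$. On each ray, map $[s_C,s_U]$ onto $[s_K,s_U]$ by the increasing affine map. ∎

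## 5. Proof of the theorem

By Proposition 2, it remains to construct $h_t$.

**Step 1. Both lifts are doubles.** Put
$$G_0=\Gamma_f\setminus\bigcup_v(\operatorname{int}C_v\times\{v\}),\qquad G_t=\Gamma_\varphi\setminus\bigcup_v(\operatorname{int}K_v\times\{v\}).$$
These are the parts of $\Gamma_f$ and $\Gamma_\varphi$ lying over $\Xi$ and over $\mathbb R^n\setminus\bigcup_v\operatorname{int}K_v$. In particular, they are closed subsets of $\mathbb R^n\times P$. For $i\in\{0,t\}$, let $B_i\subset G_i$ be the subset where $p\in\mathbb Z^n$. By (S1) and Lemma 1,
$$B_0=\bigcup_v\operatorname{bd}C_v\times\{v\},\qquad B_t=\bigcup_v\operatorname{bd}K_v\times\{v\}.$$

By (1) and (5), the maps
$$q_i:G_i\times\{+,-\}\to X,\qquad(x,p,\pm)\mapsto(x,[\pm p/2]),$$
have images $\hat\Xi$ and $L_t$. They are proper because $P$ is compact, so they are quotient maps onto their images.

We claim that $q_i$ makes exactly the identifications $(z,+)\sim(z,-)$ for $z\in B_i$. For $i=t$ this is clear, since $x$ determines $p$. For $i=0$, let $p,p'\in\sigma(x)$.

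* If $[p/2]=[p'/2]$, then $p=p'$ by (S2).
* If $[p/2]=[-p'/2]$, then $(p+p')/2$ is a lattice point of $\sigma(x)$. It is a vertex by (S1), so $p=p'\in\mathbb Z^n$.

Thus $\hat\Xi$ is the double of $G_0$ along $B_0$, and $L_t$ is the double of $G_t$ along $B_t$.

**Step 2. Each half is $\mathbb R^n$ with convex holes.** By Lemma 3, $\mu$ restricts to homeomorphisms
$$G_0\to Y_0=\mathbb R^n\setminus\bigcup_v\operatorname{int}(C_v+v),\qquad G_t\to Y_t=\mathbb R^n\setminus\bigcup_v\operatorname{int}(K_v+v).$$
They send $B_0$ onto $\bigcup_v\operatorname{bd}(C_v+v)$ and $B_t$ onto $\bigcup_v\operatorname{bd}(K_v+v)$.

The translations pull the chambers apart: even the larger sets $U_v+v$ are pairwise disjoint. Indeed, suppose $x+v=x'+w$ with $x\in U_v$, $x'\in U_w$ and $v\ne w$. Then
$$1\le|w-v|^2=\langle w-v,x-x'\rangle=(\ell_w-\ell_v)(x)+(\ell_v-\ell_w)(x')\le2\tau<1,$$
a contradiction.

**Step 3. $U_v$ is uniformly close to $D_v$.** This is a case of Hoffman's bound [Ho], and we include the proof. Let $x\in U_v$, and let $a$ be the nearest point of $D_v$. Then $x-a$ lies in the normal cone of the polyhedron $D_v$ at $a$, so
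$$x-a=\sum_w\lambda_w(w-v),\qquad\lambda_w\ge0,$$
where the sum is over indices $w$ with $(\ell_w-\ell_v)(a)=-\tau$.

By Carathéodory's theorem, we may take the vectors $w-v$ in the sum to be linearly independent. There are finitely many such sets of vectors, so $\sum\lambda_w\le c\,|x-a|$ for a constant $c$ depending only on $A$. Each $w$ in the sum satisfies $\langle w-v,x-a\rangle=(\ell_w-\ell_v)(x)+\tau\le2\tau$. Hence
$$|x-a|^2=\sum_w\lambda_w\langle w-v,x-a\rangle\le2c\tau\,|x-a|.$$
So every point of $U_v$ is within distance $r=2c\tau$ of $D_v$.

**Step 4. Matching the holes.** By (4) and Step 3, Lemma 4 applies to the translates by $v$ of $D_v,K_v,C_v,U_v$. The sets $U_v+v$ are closed, disjoint and finite in number, and the maps from Lemma 4 fix their boundaries. Extending these maps by the identity gives a homeomorphism $\theta:Y_0\to Y_t$. It sends each $\operatorname{bd}(C_v+v)$ onto $\operatorname{bd}(K_v+v)$ and moves points by at most $r$.

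Therefore
$$H=(\mu|_{G_t})^{-1}\circ\theta\circ\mu:G_0\to G_t$$
is a homeomorphism with $H(B_0)=B_t$. By (6) and Lemma 1(a),
$$|H(z)-z|^2\le r^2+2t\log N=4c^2t^2\log^2(4N)+2t\log N\le\kappa^2t,$$
where $\kappa^2=4c^2t_0\log^2(4N)+2\log N$.

By Step 1, the formula $h_t(q_0(z,\pm))=q_t(H(z),\pm)$ defines a homeomorphism $h_t:\hat\Xi\to L_t$. The two maps $(x,p)\mapsto(x,[\pm p/2])$ are $1$-Lipschitz, so $h_t$ moves each point by at most $\kappa\sqrt t$. ∎

**Remark.** Property (S2) was used only to identify $\hat\Xi$ with the double of $G_0$. Suppose only that (S1) holds, so the cells need not be simplices. The construction of $L_t$ and $H$ is then unchanged. Thus (5) still defines a properly embedded smooth Lagrangian within Hausdorff distance $\kappa\sqrt t$ of the set (1).
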